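# Weakly admissible pairs by reduction to $SL_2$

Claude

*Autonomous unpublished manuscript*

In this note we give a short proof of the main result of the paper [ST] by Schneider and Teitelbaum. Let $G$ be a split connected reductive group over a $p$-adic field $L$, with dual group $G'$ and dual torus $T'$. To a dominant weight $\xi$ of $G$ they attach a Banach-Hecke algebra and an affinoid domain in $T'$ whose points define characters of that algebra. They prove that a point lies in this domain exactly when it is the semisimple part of the Frobenius of a weakly admissible filtered isocrystal with $G'$-structure, the type of the filtration being prescribed by $\xi$. This is Prop. 5.2 of [ST] for $GL_{d+1}$ and Prop. 6.1 for general $G$. Breuil and Schneider ([BS]) later extended the theory to $\mathbb Q_p$-rational representations of $G$.

The difficulty lies in the existence statement for general $G$, where all representations of $G'$ have to be controlled at once. The proof in [ST], which follows Fontaine and Rapoport ([FR]), fixes a regular Frobenius and shows that a filtration in general position cannot be destabilized. It needs Harder-Narasimhan filtrations, the tensor product theorem of Faltings and Totaro, Saavedra's theory of filtered fiber functors, results of Steinberg and Kottwitz on regular elements, and a study of the weights of certain highest weight modules.

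Our proof uses none of these. We fix the filtration and construct the Frobenius. Weak admissibility is a condition on eigenvectors, and a one line estimate verifies it for all elements of a certain double coset (Section 1). Over the algebraic closure of the coefficient field, an identity between $2\times 2$ matrices produces triangular elements of this double coset with prescribed diagonal (Section 2). The eigenvector condition amounts to the nonvanishing of countably many polynomials, so it can then also be met over the coefficient field itself (Section 3). The result, Proposition 3.1, holds for an arbitrary type of filtration, including the half-integral types discussed at the end of [ST]. In Section 4 we read off the two propositions of [ST] and, as a supplement, recall the link with the Hecke algebra. No result of [ST] or [FR] is assumed.

The separate ingredients have earlier sources. The estimate in Section 1 is a form of the easy half of Laffaille's theorem on strongly divisible lattices ([Laf]). Fontaine and Rapoport used the other half to pass from filtrations to lattices, and Cornut ([Cor]) extended their results to reductive groups. Proposition 2.2 is a variant of the existence half of Kostant's convexity theorem ([Kos]), which Hitzelberger ([Hit]) proved for nondiscrete affine buildings. The idea of moving along one coroot at a time goes back to Kostant. Points with algebraically independent coordinates are used as in [FR] Lemme 1.1. What we add is the observation that these elementary arguments, once combined over the algebraic closure, prove the whole theorem.

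We fix a complete extension field $K$ of $\mathbb Q_p$ and a subfield $L\subseteq K$ finite over $\mathbb Q_p$, with prime element $\pi$ and residue field of cardinality $q$. The valuation $\mathrm{val}_L$ of an algebraic closure $\overline K$ is normalized by $\mathrm{val}_L(\pi)=1$. We write $o$ for the valuation ring of $\overline K$ and $\Gamma:=\mathrm{val}_L(\overline K^\times)$ for its value group, which is a $\mathbb Q$-subspace of $\mathbb R$ containing $\mathbb Q$.

## 1. Weak admissibility and eigenvectors

Let $H$ be a split connected reductive group over $K$; in the application it will be $G'$. We fix a split maximal torus $A$ and opposite Borel subgroups $AU^+$ and $AU^-$. Let $W$ be the Weyl group and $\Delta$ the set of simple roots for $U^+$. We regard all these groups as coming from the Chevalley group scheme over $\mathbb Z$, so that $H(o)$, $A(o)$ and $U^+(o)$ make sense.

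By a representation we mean a finite dimensional algebraic representation of $H$ over $K$. Representations are semisimple, and the irreducible ones are classified by their highest weights. Each representation comes from a lattice over $\mathbb Z$, and hence has a basis of weight vectors in which $H(o)$ acts by matrices with entries in $o$ (cf. [Jan] I.2.11, I.10.4).

Put $\Lambda:=X^*(A)$ and $V_R:=\mathrm{Hom}(\Lambda,R)$ for $R=\mathbb Q,\Gamma,\mathbb R$. The map
$$
val:A(\overline K)\longrightarrow V_\Gamma,\qquad \langle\lambda,val(t)\rangle:=\mathrm{val}_L(\lambda(t)),
$$
is surjective with kernel $A(o)$. For $z,z'\in V_{\mathbb R}$ we write $z\le z'$ if $z'-z$ is a nonnegative real combination of the simple coroots $\check\alpha$. By duality of cones this means that $\langle\lambda,z\rangle\ge\langle\lambda,z'\rangle$ for all antidominant $\lambda\in\Lambda$.

Let $z^{dom}$ denote the dominant element in the $W$-orbit of $z$, and $\lambda^-$ the antidominant element in the $W$-orbit of $\lambda$. Since $z^{dom}$ is the largest element of its orbit ([Bou] Chap. VI §1.6 Prop. 18), we have, for dominant $\mu$,
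$$
z^{dom}\le\mu\quad\Longleftrightarrow\quad\langle\lambda,z\rangle\ge\langle\lambda^-,\mu\rangle\ \text{ for all }\lambda\in\Lambda. \tag{1}
$$

A filtered $K$-isocrystal is a finite dimensional $K$-vector space $D$ with a linear automorphism $\varphi$ and a decreasing, exhaustive and separated filtration. We allow the filtration to be indexed by $r^{-1}\mathbb Z$ for some $r\ge1$. For a $\varphi$-stable subspace $D'$ with the induced filtration one puts
$$
t_H(D'):=\sum_i i\cdot\dim gr^iD',\qquad t_N(D'):=\mathrm{val}_L(\det(\varphi|D')).
$$
Then $D$ is called weakly admissible ("weakly $L$-admissible" in [ST]) if $t_H(D')\le t_N(D')$ for all such $D'$, with equality for $D'=D$.

A fractional cocharacter of $H$ is a formal quotient $\nu=\nu_0/r$ of a cocharacter $\nu_0$ defined over $K$ by an integer $r\geq 1$. The elements of $V_{\mathbb Q}$ are examples. For a representation $E$ and $i\in\mathbb Q$, let $Fil^i_\nu E$ be the sum of the $\nu$-weight spaces of weight $\ge i$. A pair $(\nu,b)$ with $b\in H(K)$ is called weakly admissible if $(E,b,Fil^\cdot_\nu E)$ is weakly admissible for every $E$. This property is invariant under simultaneous conjugation by $H(K)$.

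**Lemma 1.1:** *The pair $(\nu,b)$ is weakly admissible if and only if $b-c$ is injective on $Fil^i_\nu E$ for every representation $E$, every $i\in\mathbb Q$, and every $c\in K^\times$ with $\mathrm{val}_L(c)<i$.*

Proof: A nonzero vector in the kernel spans a $b$-stable line with $t_H\ge i>\mathrm{val}_L(c)=t_N$. So the condition is necessary.

Suppose that it holds, and let $D'\subseteq E$ be $b$-stable of dimension $m\geq 1$. Choose a basis $e_1,\dots,e_m$ of $D'$ adapted to the induced filtration. The vector $e_1\wedge\dots\wedge e_m$ lies in $Fil_\nu^{t_H(D')}\bigwedge^mE$ and is an eigenvector of $b$ with eigenvalue $\det(b|D')$. Hence $t_H(D')\le t_N(D')$. Both $t_H(E)$ and $t_N(E)$ change sign when $E$ is replaced by its dual, so they are equal. ∎

We now fix a dominant $\mu\in V_{\mathbb Q}$, choose $t_\mu\in A(\overline K)$ with $val(t_\mu)=\mu$, and consider the double coset
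$$
\Omega:=U^+(o)\,t_\mu\,H(o)\subseteq H(\overline K).
$$

**Lemma 1.2:** *Let $b\in\Omega$, let $E$ be a representation, and let $c\in \overline K^\times$ with $\mathrm{val}_L(c)<i$; then $b-c$ is injective on $Fil^i_\mu E\otimes_K\overline K$.*

Proof: For $e\in E\otimes_K\overline K$ let $v(e)$ be the minimum of the valuations of its coordinates in a basis of weight vectors as above. The function $v$ is $H(o)$-invariant. On $Fil^i_\mu E\otimes_K\overline K$ we have $v(t_\mu^{-1}e)\le v(e)-i$, and this subspace is stable under $U^+$ because $\mu$ is dominant.

Write $b=nt_\mu g$ with $n\in U^+(o)$ and $g\in H(o)$. If $e\neq0$ lies in this subspace and $be=ce$, then
$$
v(e)-\mathrm{val}_L(c)=v(b^{-1}e)=v(t_\mu^{-1}n^{-1}e)\le v(n^{-1}e)-i=v(e)-i .
$$
This contradicts $\mathrm{val}_L(c)<i$. ∎

## 2. Triangular elements in the double coset

We keep $\mu$ and $\Omega$, and put
$$
Z:=\{val(t):t\in A(\overline K)\text{ and }tU^-(\overline K)\cap\Omega\neq\emptyset\}\subseteq V_\Gamma .
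$$
Clearly $\mu\in Z$. Since $\Omega A(o)=\Omega$ and $A$ normalizes $U^-$, the coset $tU^-(\overline K)$ meets $\Omega$ for *every* $t$ with $val(t)\in Z$.

**Lemma 2.1:** *Let $z\in Z$, $\alpha\in\Delta$, and $m\in\Gamma$ with $0\le m\le\langle\alpha,z\rangle$; then $z-m\check\alpha\in Z$.*

Proof: Let $x(\cdot)$ and $y(\cdot)$ be the parametrizations of the root subgroups for $\alpha$ and $-\alpha$ given by the homomorphism $SL_2\to H$ over $\mathbb Z$ attached to $\alpha$. Let $R$ be the product of the root subgroups for the negative roots other than $-\alpha$. As $\alpha$ is simple, $R$ is the unipotent radical of a parabolic subgroup containing the image of $SL_2$. In particular $R$ is normalized by this image.

By assumption $\Omega$ contains an element
$$
b=t\,y(a)\,u\qquad\text{with }val(t)=z,\ a\in\overline K,\ u\in R(\overline K).
$$
Right multiplication by $y(1)\in H(o)$ preserves $\Omega$ and replaces $a$ by $a+1$. We may therefore assume that $\mathrm{val}_L(a)\le0$.

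Choose $s\in\overline K^\times$ with $\mathrm{val}_L(s)=m$, and put $h:=(s-1)/a$. Then $h\in o$, and also $\alpha(t)h/s\in o$ because $m\le\langle\alpha,z\rangle$. From $s=1+ah$ we get
$$
\begin{pmatrix}1&-h/s\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\a&1\end{pmatrix}
\begin{pmatrix}1&h\\0&1\end{pmatrix}
=\begin{pmatrix}s^{-1}&0\\a&s\end{pmatrix},
$$
that is, $x(-h/s)\,y(a)\,x(h)=\check\alpha(s)^{-1}y(a/s)$. With $u':=x(h)^{-1}u\,x(h)\in R(\overline K)$ it follows that $\Omega$ contains
$$
x(-\alpha(t)h/s)\cdot b\cdot x(h)=t\,x(-h/s)\,y(a)\,x(h)\,u'=t\check\alpha(s)^{-1}\cdot y(a/s)\,u' .
$$
The torus part of this element has valuation $z-m\check\alpha$. ∎

**Proposition 2.2:** *Every dominant $z\in V_\Gamma$ with $z\le\mu$ belongs to $Z$.*

Proof: Consider the vectors
$$
\delta=\sum_{\alpha\in\Delta}m_\alpha\check\alpha\qquad\text{with }m_\alpha\in\Gamma,\ m_\alpha\ge0,\text{ and }z+\delta\in Z .
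$$
One of them is $\mu-z$: its coefficients lie in $\Gamma$ because they are rational combinations of the numbers $\langle\alpha,\mu-z\rangle$. We have to show that $0$ is one of them.

Let $\delta\ne0$ be such a vector. For a $W$-invariant scalar product we have $0<(\delta,\delta)=\sum m_\alpha(\check\alpha,\delta)$. Hence there is an $\alpha\in\Delta$ with $m_\alpha>0$ and $\langle\alpha,\delta\rangle>0$. Put
$$
m:=\min(m_\alpha,\langle\alpha,\delta\rangle).
$$
As $z$ is dominant we have $m\le\langle\alpha,z+\delta\rangle$. By Lemma 2.1 we may therefore replace $\delta$ by $\delta-m\check\alpha$.

If $m=m_\alpha$, this step lowers the number of nonzero coefficients, which can happen at most $|\Delta|$ times altogether. Otherwise it replaces $\delta$ by its reflection $s_\alpha(\delta)$ and strictly lowers the sum of the coefficients, which can happen fewer than $|W|$ times in a row. So the process stops, necessarily at $\delta=0$. ∎

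## 3. The existence of weakly admissible pairs

**Proposition 3.1:** *Let $\mu\in V_{\mathbb Q}$ be dominant and let $\zeta\in A(K)$; then the following are equivalent:*

*i. there is a weakly admissible pair $(\nu,b)$ such that $\nu$ is $H(K)$-conjugate to $\mu$ and $b\in H(K)$ has semisimple part $\zeta$;*

*ii. $val(\zeta)^{dom}\le\mu$.*

Proof: Assume i. Given $\lambda\in\Lambda$, let $E$ be the irreducible representation of lowest weight $\lambda^-$. Then $E=Fil_\nu^{\langle\lambda^-,\mu\rangle}E$. Since $\lambda$ is a weight of $E$, the number $\lambda(\zeta)$ is an eigenvalue of $b$ on $E$. Lemma 1.1 gives $\langle\lambda,val(\zeta)\rangle\ge\langle\lambda^-,\mu\rangle$, and ii. follows from (1).

Now assume ii. It suffices to find a weakly admissible pair $(\mu,b)$ such that the semisimple part of $b$ is $H(K)$-conjugate to $\zeta$. As $W$ has representatives in $H(K)$, we may suppose that $val(\zeta)$ is dominant. By Prop. 2.2 there is then a $u_0\in U^-(\overline K)$ with $\zeta u_0\in\Omega$.

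We next replace $u_0$ by a $K$-rational point. Identify $U^-$ with an affine space over $K$ by writing it as the product of its root subgroups in a fixed order. Consider the triples $(E,i,c)$ where

- $E$ runs over the representations up to isomorphism,
- $i\in\mathbb Q$ is such that $Fil^i_\mu E\ne0$, and
- $c\in\{\lambda(\zeta):\lambda\in\Lambda\}$ satisfies $\mathrm{val}_L(c)<i$.

There are countably many such triples. For each of them, the matrix of
$$
\zeta u-c:Fil^i_\mu E\longrightarrow E
$$
has entries which are polynomials over $K$ in the coordinates of $u\in U^-$. By Lemma 1.2 this map is injective for $u=u_0$, so one of its maximal minors is a nonzero polynomial. We choose one such minor for each triple. Their coefficients generate a countable subfield $k\subseteq K$. Since $K$ is uncountable, there is a $u\in U^-(K)$ whose coordinates are algebraically independent over $k$. For this $u$ all the above maps are injective. Moreover $\zeta u$ acts triangularly on every representation, so all its eigenvalues are of the form $\lambda(\zeta)$. By Lemma 1.1 the pair $(\mu,\zeta u)$ is weakly admissible.

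It remains to recall why the semisimple part of $\zeta u$ is conjugate to $\zeta$ over $K$. Let $\beta$ be a negative root, and conjugate $\zeta u$ by the element with parameter $a\in K$ in the root subgroup of $\beta$. This adds $(\beta(\zeta)^{-1}-1)a$ to the $\beta$-coordinate of $u$, and otherwise affects only the coordinates of roots of larger absolute height. Going through the negative roots by increasing absolute height, we can thus make all coordinates with $\beta(\zeta)\ne1$ vanish. The resulting unipotent element commutes with $\zeta$, so its product with $\zeta$ has semisimple part $\zeta$. ∎

**Remark:** Suppose that $\mu$ is integral and that the derived group of $H$ is simply connected, as for $GL_{d+1}$. Then the coefficients of $\mu-val(\zeta)$ lie in $\mathrm{val}_L(K^\times)$. Section 2 can be carried out over $K$, and one may take $u=u_0$.

In general the detour through $\overline K$ is needed. For $H=PGL_2$, $K=L$, $\zeta=1$, and $\mu$ the fundamental coweight, the parity of the valuation of the determinant shows that $U^-(K)$ does not meet $\Omega$. This is the obstruction in $\pi_1(H)$ to the existence of lattices which is pointed out in [FR] §3. It disappears once the value group is divisible.

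## 4. Affinoid domains and Hecke characters

Let now $G$ be the group of $L$-points of a split connected reductive group over $L$, with a split maximal torus $T$ and a Borel subgroup containing it. We take $H:=G'$ and $A:=T'$. Then $\Lambda$ is the cocharacter group of $T$, we have $T'(K)=\mathrm{Hom}(\Lambda,K^\times)$, and the positive coroots of $H$ are the positive roots of $G$. Let $\eta$ be half their sum. We fix a dominant weight $\xi\in X^*(T)$ and put
$$
\eta_L:=[L:\mathbb Q_p]\,\eta,\qquad \mu:=\xi+\eta_L\in V_{\mathbb Q}.
$$

The domain $T'_\xi$ of [ST] §2 is defined by the inequalities
$$
|\zeta(\lambda)|\le\big|q^{\langle\lambda^--\lambda,\eta\rangle}\pi^{\langle\lambda^--\lambda,\xi\rangle}\big|\qquad\text{for all }\lambda\in\Lambda .
$$
Since $\mathrm{val}_L(q)=[L:\mathbb Q_p]$, they say that $\langle\lambda,val(\zeta)+\mu\rangle\ge\langle\lambda^-,\mu\rangle$. Hence, by (1),
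$$
\zeta\in T'_\xi(K)\quad\Longleftrightarrow\quad(val(\zeta)+\mu)^{dom}\le\mu. \tag{2}
$$
The normalized domain $T'_{\xi,norm}$ of [ST] §6 is defined after fixing a square root of $q$ in $K$. It is the translate of $T'_\xi$ by the point $\lambda\mapsto q^{\langle\lambda,\eta\rangle}\pi^{\langle\lambda,\xi\rangle}$, whose valuation is $\mu$. Therefore
$$
\zeta\in T'_{\xi,norm}(K)\quad\Longleftrightarrow\quad val(\zeta)^{dom}\le\mu. \tag{3}
$$
Together with Prop. 3.1 this proves [ST] Prop. 6.1, whether or not $\eta_L$ is integral:

**Corollary 4.1:** *A point $\zeta\in T'(K)$ belongs to $T'_{\xi,norm}(K)$ if and only if it is the semisimple part of $b$ for some weakly admissible pair $(\nu,b)$ with $\nu$ conjugate to $\xi+\eta_L$ under $G'(K)$.*

For $G=GL_{d+1}(L)$ we use, as [ST] does, the lower triangular Borel subgroup. Then $\xi=(a_1\le\dots\le a_{d+1})$ and $\eta=\frac12(-d,-d+2,\dots,d)$. Let $\lambda_1,\dots,\lambda_{d+1}$ be the standard basis of $\Lambda$. For $\zeta\in T'(K)$ let $\zeta_c$ be the diagonal matrix with entries $q^{j-1}\pi^{a_j}\zeta(\lambda_j)$, and put
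$$
\widetilde\mu:=\xi+[L:\mathbb Q_p](0,1,\dots,d).
$$
The type of a filtration is the increasing sequence of its jumps, counted with multiplicity. The following is [ST] Prop. 5.2.

**Corollary 4.2:** *A point $\zeta\in T'(K)$ belongs to $T'_\xi(K)$ if and only if there is a weakly admissible filtered $K$-isocrystal $(K^{d+1},\varphi,Fil^\cdot)$ of type $\widetilde\mu$ such that the semisimple part of $\varphi$ is conjugate to $\zeta_c$.*

Proof: We have $val(\zeta_c)=val(\zeta)+\widetilde\mu$, and $\widetilde\mu-\mu$ is $W$-invariant. So (2) says that $\zeta\in T'_\xi(K)$ if and only if $val(\zeta_c)^{dom}\le\widetilde\mu$. If this holds, we apply Prop. 3.1 to $\widetilde\mu$ and $\zeta_c$ and evaluate the resulting pair on the standard representation.

Conversely, let an isocrystal as in the assertion be given. All eigenvalues of $\varphi$ lie in $K$, so $\varphi$ can be triangularized with its eigenvalues in order of increasing valuation. The first $m$ basis vectors span a stable subspace. Its $t_N$ is the sum of the $m$ smallest entries of $val(\zeta_c)$, and its $t_H$ is at least the sum of the $m$ smallest entries of $\widetilde\mu$. By weak admissibility the first sum is at least the second, with equality for $m=d+1$. These inequalities mean that $val(\zeta_c)^{dom}\le\widetilde\mu$. ∎

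This completes the proof of the main result. For $K$ finite over $\mathbb Q_p$ and integral filtrations, its translation into crystalline Galois representations by the theorem of Colmez and Fontaine ([CF]) is the same as in [ST].

We end by recalling why these domains describe characters of the Banach-Hecke algebra. This was not used above, and the triangularity argument is that of [ST] §3. Let $U_0\subseteq G$ be a maximal compact subgroup which is special with respect to $T$. Let $(\rho,E)$ be the irreducible algebraic representation of $G$ over $K$ of highest weight $\xi$, with a $U_0$-invariant norm. The algebra $\mathcal B(G,\rho|U_0)$ is the completion, for the sup-norm, of the convolution algebra of compactly supported $U_0$-biequivariant functions $\Psi:G\to\mathrm{End}_K(E)$.

For such a $\Psi$ the operator $\Psi(g)\rho(g)^{-1}$ commutes with the Zariski dense subgroup $U_0\cap gU_0g^{-1}$, so it is a scalar. Hence $\psi\mapsto\psi\cdot\rho$ identifies the usual spherical Hecke algebra $\mathcal H$ with this convolution algebra. A basis of $\mathcal H$ is given by the characteristic functions $\psi_\lambda$ of the double cosets $U_0\lambda(\pi)U_0$ for antidominant $\lambda$. All norms on $E$ are equivalent, so the operator norm of $\rho(\lambda(\pi))$ lies between fixed positive multiples of $|\pi|^{\langle\lambda,\xi\rangle}$. Thus $\mathcal B(G,\rho|U_0)$ is the completion of $\mathcal H$ for the norm in which the $\pi^{-\langle\lambda,\xi\rangle}\psi_\lambda$ are orthonormal.

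Assume that $q^{1/2}\in K$. The classical Satake isomorphism $S:\mathcal H\to K[\Lambda]^W$ has the form
$$
S(\psi_\lambda)=\sum_\kappa c(\kappa,\lambda)\,q^{-\langle\kappa,\eta\rangle}\sigma_\kappa .
$$
Here $\kappa$ runs over the finitely many antidominant elements of $\Lambda$ for which $\kappa-\lambda$ is a nonnegative combination of positive coroots of $G$, and $\sigma_\kappa$ is the sum of the $W$-orbit of $\kappa$ in the group ring. The $c(\kappa,\lambda)$ are integers with $c(\lambda,\lambda)=1$ ([Car] §4.2, [BT] Prop. 4.4.4).

**Proposition 4.3:** *For $\zeta\in T'(K)$, the character $\psi\mapsto S(\psi)(\zeta)$ of $\mathcal H$ extends continuously to $\mathcal B(G,\rho|U_0)$ if and only if $\zeta\in T'_{\xi,norm}(K)$.*

Proof: Give $K[\Lambda]$ the norm $\|\sum c_\lambda\lambda\|:=\max|c_\lambda|\,|\pi|^{\langle\lambda^-,\mu\rangle}$. It is submultiplicative because $\langle\lambda^-,\mu\rangle=\min_{w}\langle{}^w\lambda,\mu\rangle$. The elements $e_\kappa:=q^{-\langle\kappa,\eta\rangle}\pi^{-\langle\kappa,\xi\rangle}\sigma_\kappa$ form an orthonormal basis of $K[\Lambda]^W$, and
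$$
S(\pi^{-\langle\lambda,\xi\rangle}\psi_\lambda)=\sum_\kappa c(\kappa,\lambda)\,\pi^{\langle\kappa-\lambda,\xi\rangle}e_\kappa .
$$
This system is unitriangular with integral coefficients, so $S$ is an isometry.

By (1) and (3), the point $\zeta$ lies in $T'_{\xi,norm}(K)$ if and only if $|\zeta(\lambda)|\le\|\lambda\|$ for all $\lambda$. In that case evaluation at $\zeta$ is bounded. Conversely, suppose that it is bounded on $K[\Lambda]^W$ by a constant $C\ge1$. The coefficient of $X^{|W|-j}$ in $\prod_{w\in W}(X-{}^w\lambda)$ is $W$-invariant of norm at most $\|\lambda\|^j$. Evaluating at $\zeta$ gives a monic polynomial with root $\zeta(\lambda)$, whence $|\zeta(\lambda)|\le C\|\lambda\|$. Applying this to all positive powers of $\lambda$ removes the constant $C$. ∎
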